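\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The first moment of Hecke series]{On the error term in the first
moment of Hecke series at central points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in the usual notation of the spectral theory of the modular group,
the three-term asymptotic formula
\[
\sum_{\kappa_j\le T}\alpha_jH_j(\hf)=\Bigl(\frac T\pi\Bigr)^2
-A_1T\log T-B_1T+O\Bigl(\frac T{\log T}\Bigr).
\]
This improves the error term $O(T(\log T)^\eps)$ of Ivi\'c and Jutila. We also
show that the error term is $\Omega(T^{1/2}\exp(c\sqrt{\log T/\log\log T}))$
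for some $c>0$. Both results rest on an exact formula for the smoothed moment
and on bounds for bilinear forms with Kloosterman fractions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The object of this paper is the error term in the first spectral moment of
Hecke series. Let $\psi_j$ run over an orthonormal basis of Hecke--Maass cusp
forms for $\mathrm{PSL}(2,\mathbb Z)$, with Laplace eigenvalues
$\kappa_j^2+\frac14$, Hecke eigenvalues $t_j(n)$ and first Fourier coefficients
$\rho_j(1)$. With the normalizations of Y. Motohashi \cite{Mo}, put
\[
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad
H_j(s)=\sum_{n=1}^\infty t_j(n)n^{-s}\quad(\Re s>1).
\]
Each $H_j(s)$ extends to an entire function, and $H_j(\hf)\ge0$ by a theorem of
S. Katok and P. Sarnak \cite{KS}. Hence
\begin{equation}
M(T):=\sum_{\kappa_j\le T}\alpha_jH_j(\hf)
+\frac2\pi\int_0^T\frac{|\zeta(\hf+it)|^2}{|\zeta(1+2it)|^2}\dd t
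\end{equation}
is non-decreasing. We write $E(T)=M(T)-(T/\pi)^2$.

A. Ivi\'c and M. Jutila \cite[Theorem 1]{IJ} proved that
\begin{equation}\label{old}
E(T)\ll T(\log T)^{1/2},
\end{equation}
and they explained how another weight function gives $E(T)\ll T(\log T)^\eps$.
They also showed \cite[Theorem 2]{IJ} that, for certain constants $A>0$ and $B$,
\begin{equation}\label{cont}
\int_0^T\frac{|\zeta(\hf+it)|^2}{|\zeta(1+2it)|^2}\dd t
=T(A\log T+B)+O(T^{33/35+\eps}).
\end{equation}
Throughout, $\eps>0$ is fixed and as small as we please. Twisted first moments
were later evaluated by O. Balkanova, B. Huang and A. S\"odergren \cite{BHS} and
by S.-C. Liu and Z. Qi \cite{LQ}, but as far as we know the bound
$T(\log T)^\eps$ has not been improved. Our first result is

\begin{theorem}
As $T\to\infty$ we have
\begin{equation}\label{main}
|E(T)|\le\Bigl(\frac{48}{49\pi}+o(1)\Bigr)\frac T{\log T}.
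\end{equation}
\end{theorem}

The error is now $o(T)$, so that \eqref{cont} yields a third main term.

\begin{corollary}
With $A$ and $B$ as in \eqref{cont},
\begin{equation}\label{three}
\sum_{\kappa_j\le T}\alpha_jH_j(\hf)=\Bigl(\frac T\pi\Bigr)^2
-\frac{2A}\pi T\log T-\frac{2B}\pi T+E^*(T),\qquad E^*(T)\ll\frac T{\log T}.
\end{equation}
\end{corollary}

Theorem 1 also applies to intervals whose length tends to zero.

\begin{corollary}
If $T\to\infty$, $G\log T\to\infty$ and $G=o(T)$, then
\[
\sum_{T<\kappa_j\le T+G}\alpha_jH_j(\hf)\sim\frac{2GT}{\pi^2}.
\]
For every large $T$ there is a $\kappa_j$ in $(T,\,T+\pi/\log T]$ with
$H_j(\hf)>0$.
\end{corollary}

In the opposite direction we have

\begin{theorem}
For every large $T$ there are points $t_+,t_-$ in $[T-T^{1/3},T+T^{1/3}]$ such
that
\begin{equation}\label{omega}
\pm E(t_\pm)\ge T^{1/2}\exp\Biggl(\frac1{300}\sqrt{\frac{\log T}{\log\log T}}\Biggr).
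\end{equation}
The same lower bound holds for $|E^*(t)|$ at some point $t$ of this interval.
\end{theorem}

In particular neither error term is $O(T^{1/2}\log^CT)$, whatever the constant
$C$. It is natural to conjecture that $E(T)\ll T^{1/2+\eps}$. We do not prove
this, nor even $E(T)=o(T/\log T)$; the obstacles are described in Section 5.

The order $T/\log T$ is that of the best known remainder in Weyl's law (see
P.~B\'erard \cite{Be} for compact surfaces). For the sum of the weights
$\alpha_j$ alone it was reached by X. Li \cite{Li}. As in those works, we use
test functions of exponential type proportional to $\log T$. In \cite{IJ} the
weight is chosen so that the Kloosterman sums in the trace formula are
negligible. For our weights they are not, and we evaluate their contribution
exactly (Lemma 2). The technique for this is known. It goes back to the work of
N.V. Kuznetsov and Motohashi on the second moment (see \cite[Chapter 3]{Mo}),
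and Qi \cite{Qi} has recently found a similar identity for the values
$H_j(\hf+i\kappa_j)$. In view of \cite{KS}, Lemma 2 is also a close relative of
the trace formula of weight $\hf$ in \cite{AD}.

The lemmas are collected in Section 2. In Section 3 we deduce Theorem 1 by means
of Beurling's extremal function, in the spirit of the bound for $S(t)$ of
D.A. Goldston and S.M. Gonek \cite{GG}. In Section 4 we prove Theorem 2 by
K.~Soundararajan's resonance method \cite{So}. The coefficients with which we
resonate are neither multiplicative nor positive, and Lemma 6 is designed to
overcome this.

\section{The necessary lemmas}

We write $e(x)=e^{2\pi ix}$, and in $e(\bar d/c)$ it is understood that
$d\bar d\equiv1\pmod c$. The notation $c\sim C$ under a sum means $C\le c<2C$.
Integrals with respect to $\mathrm dM$ and $\mathrm dE$ are Stieltjes integrals,
and we use freely the consequence $M(t)\ll1+t^2$ of \eqref{old}.

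Let $Q\ge2$ be a fixed integer. We call $f(r)$ \emph{admissible} if it is even
and entire, decays faster than any power of $|r|$ in every horizontal strip, and
vanishes at $r=\pm i(l+\hf)$ for $l=0,1,\dots,Q$. These zeros can always be
supplied by the factor
\begin{equation}
q(r)=\prod_{l=0}^Q\bigl(1-e^{-r^2-(l+1/2)^2}\bigr),
\end{equation}
which equals $1+O(e^{-(\Re r)^2})$ in every horizontal strip.

\begin{lemma}[The Bruggeman--Kuznetsov trace formula]
For admissible $f$ and $m\ge1$,
\begin{multline}\label{kuz}
\sum_{j=1}^\infty\alpha_jt_j(m)f(\kappa_j)
+\frac1\pi\int_{-\infty}^\infty
\frac{\sigma_{2ir}(m)m^{-ir}}{|\zeta(1+2ir)|^2}f(r)\dd r\\
=\frac{\delta_{m,1}}{\pi^2}\int_{-\infty}^\infty r\tanh(\pi r)f(r)\dd r
+\sum_{c=1}^\infty\frac{S(m,1;c)}c\,f_+\Bigl(\frac{4\pi\sqrt m}c\Bigr),
\end{multline}
where $S(m,1;c)$ is the Kloosterman sum, $\sigma_z(m)=\sum_{d\mid m}d^z$, and
\[
f_+(x)=\frac{2i}\pi\int_{-\infty}^\infty\frac{rf(r)}{\cosh\pi r}J_{2ir}(x)\dd r.
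\]
\end{lemma}

For a proof see \cite[Chapter 2]{Mo}. We now define
\begin{equation}\label{bn}
b(n)=\sum_{\substack{cd=n\\(c,d)=1}}e\Bigl(\frac{\bar d}c-\frac1{2cd}\Bigr).
\end{equation}
Since $\bar d/c+\bar c/d\equiv1/(cd)\pmod1$, interchanging $c$ and $d$ turns the
summand into its complex conjugate. Thus $b(n)$ is real, and $|b(n)|$ is at most
the number of divisors of $n$.

\begin{lemma}
For admissible $f$ we have
\begin{multline}\label{exact}
\int_0^\infty f(r)\dd M(r)=\frac2{\pi^2}\int_0^\infty r\tanh(\pi r)f(r)\dd r\\
+\frac{i\sqrt2}\pi\sum_{n=1}^\infty\frac{b(n)}{\sqrt n}\int_{-\infty}^\infty
\frac{rf(r)J_{ir}(\pi/n)}{\sin\frac\pi2(\frac12+ir)}\dd r.
\end{multline}
\end{lemma}

\begin{proof}
We multiply \eqref{kuz} by $m^{-s}$, where $2<\Re s<3$, sum over $m$, and
continue the result to $s=\hf$ within a thin neighbourhood of the real axis.

The discrete spectrum gives $\sum_j\alpha_jH_j(s)f(\kappa_j)$. This is entire,
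because $H_j(s)$ grows at most polynomially in $\kappa_j$, locally uniformly in
$s$. The continuous spectrum gives
\[
\frac1\pi\int_{-\infty}^\infty
\frac{\zeta(s+ir)\zeta(s-ir)}{\zeta(1+2ir)\zeta(1-2ir)}f(r)\dd r.
\]
Its continuation to $\Re s<1$ is the same integral plus the term
$4f(i(s-1))/\zeta(3-2s)$, which comes from the poles $r=\pm i(s-1)$. This term
vanishes at $s=\hf$. So the left side of \eqref{kuz} leads to the left side of
\eqref{exact}.

It remains to treat the Kloosterman sums. In $f_+$ we move the path to
$\Im r=-2$, crossing no pole, and insert the Mellin--Barnes integral for
$J_{2ir}$. This gives
\[
f_+(x)=\frac1{2\pi i}\int_{(-1)}f^*(w)\Bigl(\frac x2\Bigr)^{-2w}\dd w,\qquad
f^*(w)=\frac{2i}\pi\int_{\Im r=-2}\frac{rf(r)}{\cosh\pi r}
\frac{\Gamma(w+ir)}{\Gamma(1-w+ir)}\dd r,
\]
where $(-1)$ is the line $\Re w=-1$. The function $f^*(w)$ is regular for
$\Re w>-2$. On $\Re w=-1$, Stirling's formula shows that the quotient of gamma
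factors is $\ll|w|^{-3}|r|^{O(1)}e^{\pi|r|}$, whence $f^*(w)\ll|w|^{-3}$. Also
$f^*(\hf)=0$, as one sees by returning to the real axis, where the integrand is
odd. By absolute convergence the Kloosterman sums contribute
\begin{equation}\label{Ks}
\mathcal K(s)=\frac1{2\pi i}\int_{(-1)}f^*(w)(2\pi)^{-2w}
\sum_{c=1}^\infty c^{2w-1}L_c(s+w)\dd w,
\end{equation}
where $L_c(z)=\sum_{m\ge1}S(m,1;c)m^{-z}$. Here $L_1=\zeta$, and $L_c$ is entire
for $c\ge2$. Opening the Kloosterman sum and using the functional equation of
$\sum_m e(ma/c)m^{-z}$, we find for $\Re z<0$ that
\begin{equation}\label{fe}
L_c(z)=\Gamma(1-z)\Bigl(\frac{2\pi}c\Bigr)^{z-1}\sum_\pm e^{\pm\pi i(1-z)/2}
\sum_{\substack{d\ge1\\(d,c)=1}}e\Bigl(\pm\frac{\bar d}c\Bigr)d^{z-1}.
\end{equation}
By the Phragm\'en--Lindel\"of principle, $L_c(z)\ll c^{7/4}(1+|z|)^{5/4}$ for
$\Re z\ge-\frac34$ and $c\ge2$. Therefore the part $c\ge2$ of \eqref{Ks}
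converges absolutely and is regular for $\Re s>\frac14$. In the term $c=1$ the
pole $w=1-s$ crosses the path when $\Re s$ passes $2$. It produces the
additional term $(2\pi)^{2s-2}f^*(1-s)$, which vanishes at $s=\hf$. Hence
\eqref{Ks} holds as it stands at $s=\hf$.

We insert \eqref{fe} there. All sums and integrals converge absolutely, and
\[
\mathcal K(\hf)=\frac{2i}\pi\sum_\pm\sum_{(c,d)=1}
\frac{e(\pm\bar d/c)}{\sqrt{2\pi cd}}\int_{\Im r=-2}\frac{rf(r)}{\cosh\pi r}\,
I_\pm\Bigl(ir,\frac\pi{cd}\Bigr)\dd r,
\]
where
\[
I_\pm(\nu,x)=\frac1{2\pi i}\int_{(-1)}
\frac{\Gamma(w+\nu)\Gamma(\hf-w)}{\Gamma(1-w+\nu)}
(2x)^{-w}e^{\pm\pi i(1/2-w)/2}\dd w.
\]
Moving the path to the left and summing the residues at $w=-\nu-l$ $(l\ge0)$, we
obtain
\begin{align*}
I_\pm(\nu,x)&=e^{\pm\pi i(1/2+\nu)/2}(2x)^\nu
\frac{\Gamma(\hf+\nu)}{\Gamma(1+2\nu)}\,{}_1F_1(\hf+\nu;1+2\nu;\mp2ix)\\
&=\sqrt\pi\,e^{\pm\pi i(1/2+\nu)/2}e^{\mp ix}J_\nu(x).
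\end{align*}
The second line follows from the duplication formula and Kummer's identity
\[
{}_1F_1(\hf+\nu;1+2\nu;\mp2ix)=\Gamma(1+\nu)e^{\mp ix}(x/2)^{-\nu}J_\nu(x).
\]
For either sign, the factors $e(\pm\bar d/c)e^{\mp\pi i/(cd)}$ with $cd=n$ add up
to $b(n)$. Finally we use
$\cosh\pi r=2\sin\frac\pi2(\frac12+ir)\cos\frac\pi2(\frac12+ir)$ and move each
$r$-integral back to the real axis. This proves \eqref{exact}.
\end{proof}

Only the first term of the power series of $J_{ir}$ will matter. Put
\[
X(r)=\frac{\sqrt2\,(\pi/2)^{ir}}{\pi\,\Gamma(ir)\sin\frac\pi2(\frac12+ir)}.
\]
For real $r$ we have $X(-r)=\overline{X(r)}$. Stirling's formula gives
\begin{equation}\label{Xb}
X(r)\ll(1+|r|)^{1/2-l}\qquad(\Im r=-l,\ \ l=0,1,\dots,Q),
\end{equation}
and, for real $t\ge1$,
\begin{equation}\label{Xa}
|X(t)|\asymp t^{1/2},\qquad
\frac{X'}X(t)=-i\log\frac{2t}\pi+O\Bigl(\frac1t\Bigr).
\end{equation}
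For real $r$ we also have
\[
J_{ir}\Bigl(\frac\pi n\Bigr)=\frac{(\pi/2n)^{ir}}{\Gamma(1+ir)}
\Bigl(1+O\Bigl(\frac1{n^2(1+|r|)}\Bigr)\Bigr).
\]
Hence, on replacing $\tanh\pi r$ by $1$, \eqref{exact} becomes
\begin{equation}\label{approx}
\int_0^\infty f\dd E=\sum_{n=1}^\infty\frac{b(n)}{\sqrt n}
\int_{-\infty}^\infty f(r)X(r)n^{-ir}\dd r
+O\Bigl(\int_0^\infty\frac{|f(r)|}{\sqrt{1+r}}\dd r\Bigr),
\end{equation}
with an absolute implied constant. The path in the $n$-th term may be moved to
$\Im r=-Q$, since the poles of $X$ on the way are zeros of $f$.

Let $\theta>0$ be fixed and let $T$ be large. We say that a function $g$,
depending on $T$, is \emph{of class $\theta$} if it is entire, real on the real
axis, and satisfies
\begin{equation}\label{class}
g(x+i\xi)\ll_{K,Q}T^{1+\theta|\xi|}\bigl(1+|x-T|T^{-3/4}\bigr)^{-K}
\qquad(x\in\mathbb R,\ |\xi|\le Q)
\end{equation}
for all fixed $K$ and $Q$. We write $\|g\|_1=\int_{-\infty}^\infty|g(t)|\dd t$.

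\begin{lemma}
Let $g$ be of class $\theta$. If $\theta\ge1$ and $N=T^{\theta-1+\eps}$, then
\begin{equation}\label{trunc}
\int_0^\infty g\dd E=2\Re\int_{T/2}^{2T}g(t)X(t)
\sum_{n\le N}\frac{b(n)}{n^{1/2+it}}\dd t+O(1+T^{-1/2}\|g\|_1).
\end{equation}
If $\theta<1$, then
\begin{equation}\label{low}
\int_0^\infty g(t)E(t)\dd t\ll1+T^{1/2}\|g\|_1.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{trunc} we use \eqref{approx} with $f(r)=q(r)(g(r)+g(-r))$. By
\eqref{class}, $\int_0^\infty(f-g)\dd E\ll1$, and the error term in
\eqref{approx} is of the required size. On the line $\Im r=-Q$, \eqref{Xb} and
\eqref{class} show that the $n$-th integral is $\ll T^2(T^{\theta-1}/n)^Q$. So
the terms $n>N$ contribute $O(1)$ if $Q$ is large enough. In the other terms we
may, with total error $O(1)$, restrict to $T/2\le|r|\le2T$ and replace $f(r)$ by
$g(|r|)$. The two halves of this range give complex conjugate values.

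For \eqref{low} let
\[
g_1(r)=\int_r^{r+\infty}(g(z)-g(-z))\dd z.
\]
The integrand is odd, so $g_1$ is even and $f=qg_1$ is admissible. For real $x$
we have $|g_1(x)|\le2\|g\|_1$, and $g_1(x)\ll x^{-10}$ if $x\ge2T$. As $E(0)=0$,
integration by parts gives
\[
\int_0^\infty gE\dd t=\int_0^\infty g_1\dd E+O(1)
=\int_0^\infty f\dd E+O(1+\|g\|_1).
\]
The error term in \eqref{approx} is $\ll1+T^{1/2}\|g\|_1$. Integrating $g_1'$
vertically, we get
\[
g_1(x-iQ)\ll\|g\|_1+T^{1+\theta Q}\bigl(1+\bigl||x|-T\bigr|T^{-3/4}\bigr)^{-K}.
\]
By \eqref{Xb} the series in \eqref{approx} is therefore
$\ll\|g\|_1+T^{3+(\theta-1)Q}$, and \eqref{low} follows on taking $Q$ large.
\end{proof}

\begin{lemma}
Let $1\le C\le D$, and let $(u_c)_{c\sim C}$, $(v_d)_{d\sim D}$ be complex
sequences with $\ell^2$-norms $\|u\|$, $\|v\|$. Then
\begin{equation}\label{BC}
\sum_{(c,d)=1}u_cv_d\,e\Bigl(\frac{\bar d}c\Bigr)
\ll\|u\|\,\|v\|\,C^{7/20}D^{3/5+\eps}.
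\end{equation}
Moreover, uniformly in integers $a_c$ with $(a_c,c)=1$,
\begin{equation}\label{Weil}
\sum_{(c,d)=1}u_cv_d\,e\Bigl(\frac{a_c\bar d}c\Bigr)
\ll\|u\|\,\|v\|\,C^\eps(D^{1/2}+C).
\end{equation}
\end{lemma}

\begin{proof}
S. Bettin and V. Chandee \cite[Theorem 1]{BC} bound the first sum by
\[
\ll\|u\|\,\|v\|\,(CD)^\eps\bigl((CD)^{7/20}(C+D)^{1/4}+(CD)^{3/8}(C+D)^{1/8}\bigr),
\]
which gives \eqref{BC}. The second bound is essentially in W. Duke,
J. Friedlander and H. Iwaniec \cite{DFI}; we give the proof because of the
$a_c$. By the Cauchy--Schwarz inequality the squared modulus of the sum is at
most
\[
\|v\|^2\sum_{c,c'}|u_cu_{c'}|\,
\Bigl|\sum_{\substack{d\sim D\\(d,cc')=1}}e\Bigl(\frac{\ell\bar d}{cc'}\Bigr)\Bigr|,
\qquad\ell=a_cc'-a_{c'}c.
\]
The integer $\ell/(c,c')$ is coprime to $cc'/(c,c')^2$, so
$(\ell,cc')\le(c,c')^2$. A complete period of the inner sum is a Ramanujan sum,
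of modulus at most $(\ell,cc')$. By completion and Weil's bound, an incomplete
period is $\ll C^{1+\eps}(\ell,cc')^{1/2}$. Thus the inner sum is
$\ll(c,c')(D/C+C^{1+\eps})$. Now \eqref{Weil} follows from
$2|u_cu_{c'}|\le|u_c|^2+|u_{c'}|^2$ and $\sum_{c'\sim C}(c,c')\ll C^{1+\eps}$.
\end{proof}

\begin{lemma}
For every $\lambda<25/24$ there is a $\delta>0$ such that
\begin{equation}\label{poly}
\sum_{n\le N}\frac{b(n)}{n^{1/2+it}}\ll T^{1/2-\delta}
\qquad(N\le T^\lambda,\ \ T/2\le t\le2T).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{bn} and split $c$ and $d$ dyadically. By the symmetry of
\eqref{bn} we may assume that the range of $d$ is the larger one. Dropping
$1/(2cd)$ then costs $O(1)$ in all. It suffices to bound
\[
V=\sum_{\substack{c\sim C,\ d\sim D\\(c,d)=1,\ cd\le N}}
e\Bigl(\frac{\bar d}c\Bigr)(cd)^{-1/2\pm it}
\qquad(C\le D,\ \ CD\le T^\lambda).
\]
When Lemma 4 is used, the condition $cd\le N$ is first removed by Perron's
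formula, at the cost of a factor $\log T$. Fix $0<\eta<\frac14$ with
$\frac35\lambda+\frac14\eta<\frac58$.

If $C\ge T^{1/2-\eta}$, then \eqref{BC} gives
\[
V\ll T^\eps(CD)^{3/5}C^{-1/4}\le T^{3\lambda/5+\eta/4-1/8+\eps}.
\]
If $T^{1/12}\le C<T^{1/2-\eta}$, then $D\le T^{23/24}$, and \eqref{Weil} gives
$V\ll T^\eps(T^{23/48}+T^{1/2-\eta})$.

Finally let $C<T^{1/12}$. If $D\le T^{1/2}$, then trivially $V\ll T^{7/24}$.
Otherwise we fix $c$ and write $d=cl+d_0$ with $d_0$ fixed modulo $c$. The
variable $l$ runs over an interval of length $\ll D/C$, on which the second
derivative of $t\log(cl+d_0)$ has size $TC^2/D^2$. Van der Corput's estimate
\cite[Theorem 5.9]{Ti} and partial summation give
\[
V\ll\frac{C^2}{\sqrt{CD}}\Bigl(T^{1/2}+\frac D{CT^{1/2}}\Bigr)
=C^{3/2}\Bigl(\frac TD\Bigr)^{1/2}+\Bigl(\frac{CD}T\Bigr)^{1/2}\ll T^{3/8}.
\]
In every case the exponent of $T$ is less than $\hf$.
\end{proof}

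\begin{lemma}
Let $y\ge4$. Let $h(n)$ be a multiplicative function supported on the squarefree
products of primes in $(y,y^2]$, with $0\le h(p)\le p^{-199/200}$. If
$\Lambda=\sum_nh(n)$, then
\begin{equation}\label{key}
\sum_nb(n)h(n)=2\Lambda+O(1+\Lambda y^{-1/4}),
\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\eta=1/200$, so that $h(n)\le n^{\eta-1}$. The sum in question is
\[
\sum_{(c,d)=1}h(c)h(d)\,e\Bigl(\frac{\bar d}c-\frac1{2cd}\Bigr).
\]
The terms with $c=1$ or $d=1$ give $2\Lambda+O(1)$. In all other terms $c,d>y$.
We split them into boxes $c\sim C$, $d\sim D$, where $C,D>y/2$ are powers of
$2$. By symmetry it suffices to consider $C\le D$, and we may drop $1/(2cd)$
with total error $O(1)$. The $\ell^2$-norm of $h$ on $[C,2C)$ is at most
$C^{\eta-1/2}$.

Consider first the boxes with $D<C^2$. If $D\le C^{5/4}$, we use \eqref{BC} and
$C^{7/20}D^{3/5}\le(CD)^{22/45}$. If $D>C^{5/4}$, we use \eqref{Weil} and
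$D^{1/2}+C\le2(CD)^{4/9}$. Either way the box contributes
$\ll(CD)^{\eta-1/90+\eps}$, and the sum over all these boxes is $O(1)$.

For each $C$ there remain the terms with $c\sim C$, $d\ge C^2$. Multiply the
prime factors of $d$ together in increasing order, and stop as soon as the
product is at least $C^2$. Call this product $d_1$, and write $d=d_1d_2$. Then
\[
C^2\le d_1<C^2y^2<4C^4,\qquad h(d)=h(d_1)h(d_2).
\]
Fix $d_2$. Apart from the condition $(c,d_1)=1$, the variable $d_1$ runs over a
set which depends only on $C$ and $d_2$. The condition $(c,d_2)=1$ may be put
into the coefficient of $c$, and $e(\bar d/c)=e(a_c\bar d_1/c)$ with
$a_cd_2\equiv1\pmod c$. So by \eqref{Weil}, for $C^2\le U<4C^4$, the sum over
$c\sim C$ and $d_1\sim U$ with weights $h(c)h(d_1)$ is
\[
\ll(CU)^{\eta-1/2}C^\eps U^{1/2}\ll C^{5\eta-1/2+\eps}.
\]
The sum over dyadic $U$ is therefore $O(C^{-1/4})$. Multiplying by $h(d_2)$ and
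summing over $d_2$ and $C$, we obtain $O(\Lambda y^{-1/4})$.
\end{proof}

\section{The proof of Theorem 1}

Let $\chi$ be the characteristic function of $(-\infty,0]$. Beurling's function
(see J.D.~Vaaler \cite{Va}) is an entire function $F$ of exponential type
$2\pi$, real and bounded on the real axis, with $F(x)\ge\operatorname{sgn}x$,
$F(0)=1$ and $\int_{-\infty}^\infty(F(x)-\operatorname{sgn}x)\dd x=1$. The
functions $m_\pm(z)=\hf\bigl(1\pm F(\mp z/2\pi)\bigr)$ therefore satisfy
\begin{equation}\label{Beur}
m_\pm(z)\ll e^{|\Im z|},\qquad m_-\le\chi\le m_+\ \text{ on }\mathbb R,\qquad
\int_{-\infty}^\infty|m_\pm-\chi|\dd x=\pi.
\end{equation}

We begin by localizing the problem near $T$. Put
\[
\psi(x)=\frac1{\sqrt\pi}\int_x^\infty e^{-u^2}\dd u,\qquad
\omega(t)=\exp\bigl(-(t-T)^2T^{-3/2}\bigr).
\]
The function $\psi$ is entire and bounded in horizontal strips. Integration by
parts and \eqref{low} give
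\[
\int_0^\infty\psi(t-T)\dd E(t)
=\frac1{\sqrt\pi}\int_0^\infty e^{-(t-T)^2}E(t)\dd t\ll T^{1/2}.
\]
Furthermore
\[
\bigl(\chi(t-T)-\psi(t-T)\bigr)(1-\omega(t))\ll T^{-3/2}e^{-(t-T)^2/2},
\]
and since $M(t)\ll1+t^2$, the integral of this function with respect to
$\mathrm dE$ is $O(T^{1/2})$. Hence
\begin{equation}\label{loc}
E(T)=\int_0^\infty g_0\dd E+O(T^{1/2}),\qquad
g_0(t)=\bigl(\chi(t-T)-\psi(t-T)\bigr)\omega(t).
\end{equation}

Now fix $1\le\theta<49/24$, let $L=\theta\log T$, and put
\[
g_\pm(t)=\bigl(m_\pm(L(t-T))-\psi(t-T)\bigr)\omega(t).
\]
By \eqref{Beur} these functions are of class $\theta$, and $\|g_\pm\|_1\ll1$.
Thus \eqref{trunc}, \eqref{Xa} and Lemma 5 show that
\begin{equation}\label{gpm}
\int_0^\infty g_\pm\dd E\ll T^{1-\delta}
\end{equation}
for some $\delta=\delta(\theta)\in(0,\frac14)$. On the other hand
\[
\pm(g_\pm(t)-g_0(t))=|m_\pm-\chi|(L(t-T))\,\omega(t)\ge0.
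\]
As $M$ is non-decreasing and $t\omega(t)\le T+T^{3/4}$, it follows that
\[
\pm\int_0^\infty(g_\pm-g_0)\dd E
\ge-\frac2{\pi^2}\int_0^\infty|g_\pm(t)-g_0(t)|\,t\dd t
\ge-\frac{2(T+T^{3/4})}{\pi L}.
\]
Together with \eqref{loc} and \eqref{gpm} this gives
\begin{equation}\label{final}
|E(T)|\le\frac{2T}{\pi\theta\log T}+O(T^{1-\delta}).
\end{equation}
Since $\theta$ may be taken arbitrarily close to $49/24$, Theorem 1 is proved.

Corollary 1 follows at once from \eqref{cont}. For Corollary 2 we note that the
classical bounds for $\zeta(\hf+it)$ and $1/\zeta(1+it)$ (see
\cite[Chapters 3 and 5]{Ti}) imply
\begin{equation}\label{zeta}
|\zeta(\hf+it)|^2|\zeta(1+2it)|^{-2}\ll(1+t)^{2/5}\qquad(t\ge0).
\end{equation}
So for $0<G=o(T)$,
\[
\sum_{T<\kappa_j\le T+G}\alpha_jH_j(\hf)
=(1+o(1))\frac{2GT}{\pi^2}+E(T+G)-E(T).
\]
Now \eqref{main} gives the first assertion. For $G=\pi/\log T$ the right side is
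at least $(\frac2{49\pi}+o(1))T/\log T$, which gives the second.

\section{The proof of Theorem 2}

We choose the parameters
\[
G=T^{1/4},\qquad Y=T^{1/20},\qquad y=(\log T)^{100},\qquad
k=\frac1{200}\sqrt{\frac{\log T}{\log\log T}}.
\]
In this section $p$ runs over the primes in $(y,y^2]$, so that
$\sum_p1/p=\log2+o(1)$. Let $a(n)$ and $h(n)$ be the multiplicative functions,
supported on squarefree products of these primes, with
\[
a(p)=\frac k{\sqrt p}\le1,\qquad h(p)=\frac k{p+k^2}.
\]
Since $k\le y^{1/200}$, Lemma 6 applies to $h$. We put
\begin{equation}\label{Lam}
\Pi=\prod_p(1+a(p)^2),\qquad
\Lambda=\prod_p(1+h(p))=\exp\bigl((\log2+o(1))k\bigr).
\end{equation}

Let $R(t)=\sum_{m\le Y}a(m)m^{it}$. We regard $|R(t)|^2$ and $|R'(t)|^2$ as
finite linear combinations of the entire functions $(m/m')^{it}$. Define
\[
\varphi(t)=e^{-(t-T)^2/G^2},\qquad
\vartheta(t)=\arg X(T)-(t-T)\log\frac{2T}\pi,
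\]
and
\[
g(t)=|R(t)|^2\varphi(t)\cos\vartheta(t).
\]
Then $g$ is of class $21/20$ and $\|g\|_1\ll GY^2$. We apply \eqref{trunc} with
$N=T^{1/10}$.

The range $|t-T|>G\log T$ is negligible. In the remaining range \eqref{Xa} gives
\[
X(t)=|X(T)|e^{i\vartheta(t)}+O(\log^2T),
\]
and this error contributes $\ll GY^2N^{1/2}\log^3T\ll GT^{1/5}$. Hence
\[
\int_0^\infty g\dd E=|X(T)|\Re\sum_{n\le N}\frac{b(n)}{\sqrt n}
\int_{-\infty}^\infty|R(t)|^2\bigl(1+e^{2i\vartheta(t)}\bigr)n^{-it}\varphi(t)\dd t
+O(GT^{1/5}).
\]
We expand $|R(t)|^2$ and use
\begin{equation}\label{Gauss}
\int_{-\infty}^\infty\varphi(t)e^{iut}\dd t=\sqrt\pi\,G\,e^{iuT-G^2u^2/4}.
\end{equation}
The terms containing $e^{2i\vartheta(t)}$ have $|u|\ge\log T$. The others have
$u=\log(m/(m'n))$, which is either $0$ or at least $1/(2Y)$ in absolute value.
As $G/Y=T^{1/5}$, only the terms with $u=0$ matter, and we arrive at
\begin{equation}\label{diag}
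\int_0^\infty g\dd E=\sqrt\pi\,G|X(T)|
\sum_{mn\le Y}\frac{b(n)}{\sqrt n}a(m)a(mn)+O(GT^{1/5}).
\end{equation}

Without the condition $mn\le Y$, the last sum would be
\[
\sum_n\frac{b(n)a(n)}{\sqrt n}\prod_{p\nmid n}(1+a(p)^2)
=\Pi\sum_nb(n)h(n)=(2+o(1))\Pi\Lambda,
\]
by Lemma 6. To bound the terms with $mn>Y$ we use Rankin's trick with the
exponent $\beta=1/\log y$, for which $p^\beta\le e^2$. For large $T$ these terms
contribute in absolute value at most
\[
Y^{-\beta}\prod_p\bigl(1+(k^2+2k)p^{\beta-1}\bigr)
\le\exp\Bigl(-\frac{\log T}{2000\log\log T}+e^2(k^2+2k)\Bigr)\le1.
\]
After an integration by parts, \eqref{diag} therefore gives
\begin{equation}\label{big}
-\int_0^\infty g'(t)E(t)\dd t=(2\sqrt\pi+o(1))\,G|X(T)|\,\Pi\Lambda.
\end{equation}

To obtain both signs we introduce
\[
W(t)=\bigl(2|R(t)|^2\log T+|R'(t)|^2\bigr)e^{-(t-T)^2/(2G^2)}.
\]
On the real axis $|g'|\le W$, because $2|RR'|\le|R|^2+|R'|^2$,
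$|\varphi'|\le\varphi^{1/2}$ and $|\vartheta'|\le\log T$. By \eqref{Gauss}, with
$\sqrt2\,G$ in place of $G$, only the terms $m=m'$ matter in the integral of
$W$. Hence $\|W\|_1\ll G\Pi\log^2T$. Since $W$ is of class $1/20$, \eqref{low}
gives
\[
\int_0^\infty W(t)E(t)\dd t\ll GT^{1/2}\Pi\log^2T.
\]
By \eqref{Lam} this is of smaller order than \eqref{big}. Thus, for some
constant $c_0>0$ and both choices of sign,
\[
\int_0^\infty\bigl(W(t)\mp g'(t)\bigr)\bigl(\pm E(t)\bigr)\dd t
\ge c_0GT^{1/2}\Pi\Lambda.
\]
Here $0\le W\mp g'\le2W$, and the range $|t-T|>T^{1/3}$ contributes $O(1)$. So
there are points $t_\pm$ with $|t_\pm-T|\le T^{1/3}$ and
\[
\pm E(t_\pm)\ge c_1T^{1/2}\Lambda(\log T)^{-2},
\]
where $c_1>0$ is a constant. Since $\frac1{200}\log2>\frac1{300}$, this proves
\eqref{omega}.

Finally, $E-E^*$ is absolutely continuous, and by \eqref{zeta} its derivative is
$\ll(1+t)^{2/5}+|\log t|$. Also $\|g\|_1\ll G\Pi$ by \eqref{Gauss}. Therefore
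\[
\int_0^\infty g\dd(E-E^*)\ll GT^{2/5}\Pi,
\]
and \eqref{big} remains true with $E^*$ in place of $E$. As $|g'|\le W$, the
last assertion of Theorem 2 follows.

\section{The limits of the method}

The number $25/24$ entered Section 3 only through Lemma 5. If \eqref{poly} holds
for every $\lambda<\lambda_0$, then \eqref{final} holds for every
$1\le\theta<1+\lambda_0$, and so
\[
\limsup_{T\to\infty}\frac{|E(T)|\log T}T\le\frac2{\pi(1+\lambda_0)}.
\]
Trivial estimation gives $\lambda_0=1$. Thus the bound $E(T)\ll T/\log T$, with
the constant $1/\pi$, does not depend on Lemma 4. The recent refinements of
\eqref{BC} in \cite{DRZ} and \cite{Pa} may allow a slightly smaller constant than
ours. If \eqref{poly} were known for every $\lambda$, we would have
$E(T)=o(T/\log T)$. Bounds for arbitrary coefficients cannot give this, since
for $C=D$ the form in \eqref{BC} has norm $\gg C^{1/2}$, which is too large once
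$\lambda\ge2$.

A saving of a power of $T$ would bear on the multiplicity problem. Indeed, $E$
jumps at $T$ by $\sum_{\kappa_j=T}\alpha_jH_j(\hf)$. If $E(T)\ll T^{1-\delta}$,
then the eigenvalue $T^2+\frac14$ could be shared by only $O(T^{1-\delta/2})$
forms with $\alpha_jH_j(\hf)\ge T^{-\delta/2}$. For the multiplicity of this
eigenvalue we know of no bound of smaller order than $T/\log T$.

\end{document}
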